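# A short proof of the boundary theorem for quantum skew-symmetric matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Zhang constructed an Azumaya open set for quantum skew-symmetric matrices of even size at a root of unity. They showed that its points outside all seed charts form a torus, along which the Brauer index drops to its square root. We prove that on this open set the algebra is a tensor product, over $\mathbb C$, of localized quantum Weyl algebras and one quantum torus. The proof is a triangular change of generators. It gives a short proof of their theorem, together with the Brauer index on all the intermediate strata.

## 1. Introduction

Fix $n=2m\ge4$, an odd integer $\ell>1$ and a primitive $\ell$th root of unity $\zeta$. A *position* is a pair $c=(i,j)$ with $1\le i<j\le n$. Positions are ordered lexicographically. The algebra $A$ of quantum skew-symmetric matrices [St] is generated over $\mathbb C$ by elements $x_c$ subject to the following relations, where $q=\zeta$ and $i<j<k<s$:

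$$
\begin{aligned}
&\text{(R1)}&x_cx_d&=q\,x_dx_c\quad\text{if } c<d \text{ share an index},\\
&\text{(R2)}&x_{jk}x_{is}&=x_{is}x_{jk},\\
&\text{(R3)}&x_{js}x_{ik}&=x_{ik}x_{js}-(q-q^{-1})\,x_{is}x_{jk},\\
&\text{(R4)}&x_{ks}x_{ij}&=x_{ij}x_{ks}-(q-q^{-1})(x_{ik}x_{js}-q\,x_{is}x_{jk}).
\end{aligned}
$$

It is a quantum cluster algebra with initial variables $Y_c$, as recalled in §2. The *chart* of a seed is the open subset of $\operatorname{Spec}Z(A)$ on which the $\ell$th powers of its mutable variables do not vanish. Put

$$\mathcal I=\{(i,j): i,j\text{ odd}\},\qquad r=|\mathcal I|=\binom m2 .$$

For $a\in\mathcal I$, write $X_a=Y_a$ and let $W_a$ be its mutation in the initial seed. Let

$$\mathcal L=A[Y_c^{-\ell}:c\notin\mathcal I],\qquad U=\operatorname{Spec}Z(\mathcal L).$$

Thus $U$ is a principal open subset of $\operatorname{Spec}Z(A)$, and $\mathcal L$ is the restriction of $A$ to $U$. Let $\Delta\subseteq U$ be the reduced locus of points lying in no chart. For $J\subseteq\mathcal I$, let $V_J\subseteq U$ be the closed subscheme defined by $X_a^\ell=W_a^\ell=0$ for all $a\in J$.

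**Theorem 1** (the boundary theorem of Tang and Zhang [TZ], stated there for $m\ge3$).

- **(a)** *The algebra $A$ is Azumaya on $U$. Its fiber at every closed point of $U$ is $M_{\ell^{2r}}(\mathbb C)$.*
- **(b)** $\Delta=V_{\mathcal I}\cong(\mathbb C^\times)^{m^2}$.
- **(c)** *The Brauer index of $A$ is $\ell^{2r}$ at the generic point of $U$ and $\ell^r$ at the generic point of $\Delta$.*

### Previous work

The only earlier proof of Theorem 1 that we know is the one in [TZ]. It has four main algebraic steps:

1. It obtains a normal form for $\mathcal L$ by intersecting $2^r$ quantum tori.
2. It factors $\mathcal L$ over the center of an invariant subalgebra, then finds $Z(\mathcal L)$ and proves the Azumaya property by étale splitting and faithfully flat descent.
3. It shows that a sublattice is primitive, using a telescoping sum of exchange columns and a spanning-tree determinant.
4. It identifies $\Delta$ and the division algebra over its generic point through quotients and indices of several lattices.

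Muller, Nguyen, Trampel and Yakimov [MNTY, Theorem B] prove a general result on Azumaya loci of root of unity cluster algebras by Poisson geometry. It bears on the Azumaya assertion in (a), but does not give (b) or the index along $\Delta$.

### What is new

Put $\omega=\zeta^2$. In the quantum torus with generators $\xi^{\pm1},t^{\pm1}$ and relation $t\xi=\omega\xi t$, let $\mathcal D$ be the subalgebra generated by $t^{\pm1}$, $\xi$ and $\psi=\xi^{-1}(1+t)$. Then

$$\xi\psi=1+t,\qquad \psi\xi=1+\omega t. \tag{1}$$

So $\mathcal D$ is the usual quantum Weyl algebra with its Euler operator $t$ inverted.

**Theorem 2.** *There are a quantum torus $T$ of rank $m^2$ and an isomorphism*

$$\mathcal L\;\cong\;\mathcal D^{\otimes r}\otimes T,$$

*with all tensor products taken over $\mathbb C$. If $\xi_a,\psi_a,t_a$ are the generators of the factor indexed by $a\in\mathcal I$, then $X_a^\ell$ and $W_a^\ell$ are unit multiples of $\xi_a^\ell$ and $\psi_a^\ell$.*

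This replaces all four steps above. Because the splitting is over $\mathbb C$, the center, the fibers and the indices can be read off one factor at a time. In particular $V_{\mathcal I}=\operatorname{Spec}Z(T)$, and the division algebra at its generic point is the skew field of fractions of $T$. We also find that the index at the generic point of $V_J$ is $\ell^{2r-|J|}$ for every $J$.

We use no result of [TZ] or [MNTY], but we keep two ideas from [TZ]. The first is to twist generators by ratios of exchange monomials, which they do to make the $X_a$ commute. The second is the argument by a grading and pairs of mutations, of which §6 is a streamlined version. That a point fixed by a nontrivial rescaling of the cluster variables lies in no chart is an observation of Castronovo, Gorsky, Simental and Speyer [CGSS]. We do not treat the other results of [TZ], such as those on projective modules.

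## 2. Standard facts

### The cluster structure

The *gap* of $c=(i,j)$ is $j-i$. The *successor* $c^+$ is $(i+1,j+1)$ if the gap is at least $2$, and $(i+2,j+2)$ if the gap is $1$, provided this is a position. The positions with a successor are the mutable ones.

Write $c^-$ for the predecessor of $c$. Let $(e_c)$ be the standard basis of $\mathbb Z^N$, where $N=\binom n2=4r+m$. If $c^-$ does not exist, read $e_{c^-}=0$ and $Y_{c^-}=1$. The vectors $f_c=e_c-e_{c^-}$ form a second basis, and

$$\text{the coefficient of } e_k \text{ in } \textstyle\sum_c u_cf_c \text{ is } u_k-u_{k^+}\qquad(k\text{ mutable}). \tag{2}$$

The algebra $A$ is a quantum unipotent cell of type $D_n$. The following facts are the cluster structure theorem for such cells, due to Goodearl and Yakimov [GY] and, at roots of unity, to Nguyen, Trampel and Yakimov [NTY]. The Appendix gives the translation into our notation. For this algebra at generic $q$, see also [ZT].

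**(F1)** The algebra $A$ is a domain and an iterated Ore extension in the $x_c$, taken in order. Each $Y_c$ is homogeneous for the $\mathbb Z^n$-grading $\deg x_{ij}=\epsilon_i+\epsilon_j$, and

$$Y_c\in\mathbb C^\times\, Y_{c^-}\,x_c+A_{<c},$$

where $A_{<c}$ is the subalgebra generated by the $x_d$ with $d<c$.

**(F2)** The $Y_c^{\pm1}$ generate a quantum torus $\mathcal T\supseteq A$. It has a basis $(Y^u)_{u\in\mathbb Z^N}$ with $Y^{e_c}=Y_c$ and

$$Y^uY^{u'}=\nu^{\Lambda(u,u')}\,Y^{u+u'},\qquad \nu=\zeta^{(\ell+1)/2}.$$

Here $\Lambda$ is the alternating form with $\Lambda(f_c,f_d)=|c\cap d|$ for $c<d$. The exchange matrix $(b_{dc})$ has skew-symmetric principal part, and its column at a mutable position $c=(i,j)$ is

$$
b_c=\begin{cases}
f_{ij}+f_{i+1,j+1}-f_{i,j+1}-f_{i+1,j},& j\ge i+2,\\
f_{i,i+1}+f_{i+2,i+3}-f_{i,i+2}-f_{i+1,i+3},& j=i+1.
\end{cases} \tag{3}
$$

Compatibility reads $\Lambda(b_c,e_d)=2\delta_{cd}$. The mutation of $Y_c$ is $Y^{-e_c+[b_c]_+}+Y^{-e_c+[-b_c]_+}$, with positive parts taken in the basis $(e_d)$.

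**(F3)** All cluster variables of all seeds lie in $A$. Their $\ell$th powers are central, satisfy the commutative exchange relations, and generate $Z_0=\mathbb C[x_{ij}^\ell:i<j]$.

### Azumaya algebras

We use the following textbook facts; for (A3), see [DP, §7].

**(A1)** An algebra that is free of finite rank over a commutative affine $\mathbb C$-algebra $C$, and whose closed fibers are matrix algebras, is Azumaya with center $C$. Tensor products over $\mathbb C$ of Azumaya algebras are Azumaya. Their centers tensor and their degrees multiply.

**(A2)** If an Azumaya algebra is a domain, then its generic fiber is a finite-dimensional domain, hence a division algebra. Its generic index therefore equals its degree.

**(A3)** Consider a quantum torus of rank $k$ with commutation factors $\zeta^{\Lambda(u,u')}$. It is a domain, and its center is a Laurent polynomial ring in $k$ variables. It is Azumaya of degree $(\ell^k/\kappa)^{1/2}$, where $\kappa$ is the order of the radical of $\Lambda$ on $(\mathbb Z/\ell)^k$.

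## 3. Proof of Theorem 2

The positions are of three kinds: the odd–odd positions $a\in\mathcal I$, the even–even positions $a^+$ for $a\in\mathcal I$, and the $m^2$ positions of odd gap. Call the last set $\mathcal M$.

For $a=(i,j)\in\mathcal I$, formula (3) reads $b_a=e_{a^+}-e_{a^-}-f_{i,j+1}-f_{i+1,j}$. The position $a^-$, if it exists, is even–even, and the last two terms involve only positions of odd gap. Hence

$$b_a=e_{a^+}+\bigl(\text{an integer combination of the } e_d \text{ with } d<a^+,\ d\notin\mathcal I\bigr). \tag{4}$$

By this triangularity, the $b_a$ $(a\in\mathcal I)$ and the $e_c$ $(c\in\mathcal M)$ form a basis of the lattice $L_0=\bigoplus_{c\notin\mathcal I}\mathbb Ze_c$.

**Step 1: generators.** Let $B\subseteq\mathcal L$ be the subalgebra generated by the $X_a$, the $W_a$ and the $Y^u$ with $u\in L_0$. It contains every $Y_c$. We show by induction on $c$ that $x_c\in B$, so that $B=\mathcal L$.

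Assume $A_{<c}\subseteq B$. Unless $c^-\in\mathcal I$, the element $Y_{c^-}$ is invertible in $B$, and (F1) gives $x_c\in B$.

Now let $c=a^+$ with $a\in\mathcal I$. By (4), the exchange relation at $a$ is $X_aW_a=Y_cP+Q$. Here $P$ and $Q$ are, up to nonzero scalars, monomials in the $Y_d$ with $d<c$ and $d\notin\mathcal I$. By (F1), $Y_c\in\lambda X_ax_c+A_{<c}$ for some $\lambda\ne0$. Therefore

$$X_a\,(W_a-\lambda x_cP)\in A_{<c}.$$

By (F1), $A/A_{<c}$ is a free left module over the domain $A_{<c}$, which contains $X_a$. So $W_a-\lambda x_cP\in A_{<c}$. Since $P$ is invertible in $B$, we get $x_c\in B$.

**Step 2: orthogonalization.** Choose a total order $\prec$ on $\mathcal I\cup\mathcal M$ that lists $\mathcal I$ first, and put

$$g_c=e_c+\frac{\ell+1}{2}\sum_{a\in\mathcal I,\ a\prec c}\Lambda(e_a,e_c)\,b_a\qquad(c\in\mathcal I\cup\mathcal M).$$

The $b_a$ and the $g_c$ $(c\in\mathcal M)$ are still a basis of $L_0$. Adding the $g_a$ $(a\in\mathcal I)$ gives a basis of $\mathbb Z^N$. For $a,a'\in\mathcal I$, compatibility gives

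$$\Lambda(b_a,b_{a'})=0,\qquad \Lambda(b_a,g_c)=2\delta_{ac},\qquad \Lambda(g_a,g_c)=-\ell\,\Lambda(e_a,e_c)\quad\text{if }a\prec c .$$

So $\mathbb Z^N$ is the direct sum of the $r$ planes $\mathbb Zg_a\oplus\mathbb Zb_a$ and the span of the $g_c$ $(c\in\mathcal M)$, and these summands are mutually orthogonal modulo $\ell$. Consequently

$$\mathcal T=\Bigl(\bigotimes_{a\in\mathcal I}\mathbb C\langle\xi_a^{\pm1},t_a^{\pm1}\rangle\Bigr)\otimes T,$$

where

$$\xi_a=Y^{g_a},\qquad t_a=\zeta^{-1}Y^{b_a},\qquad T=\mathbb C\langle Y^{\pm g_c}:c\in\mathcal M\rangle,$$

and $t_a\xi_a=\omega\xi_at_a$.

Put $\psi_a=\xi_a^{-1}(1+t_a)$. The mutation formula in (F2) says that

$$W_a=Y^{-e_a+[-b_a]_+}(1+t_a).$$

Thus, up to scalars, $X_a$ and $W_a$ are obtained from $\xi_a$ and $\psi_a$ by multiplying by monomials $Y^u$ with $u\in L_0$. These monomials span the algebra generated by $T$ and the $t_a^{\pm1}$. By Step 1, $\mathcal L$ is therefore generated by $T$ and the elements $t_a^{\pm1},\xi_a,\psi_a$. That is, $\mathcal L=\mathcal D^{\otimes r}\otimes T$ inside $\mathcal T$.

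Finally, each $Y^u$ with $u\in L_0$ commutes with $t_a$, so it commutes with $\xi_a$ and $\psi_a$ up to scalars. This gives the assertion on $\ell$th powers. ∎

## 4. Two degrees

The first lemma is well known [Ba, Ga]. We include a proof.

**Lemma 3.** *The algebra $\mathcal D$ is Azumaya of degree $\ell$. Its center is the localized polynomial ring $C=\mathbb C[\xi^\ell,\psi^\ell,(\xi^\ell\psi^\ell-1)^{-1}]$.*

*Proof.* The elements $\xi^\ell$ and $t^\ell$ are central. Since $\ell$ is odd,

$$\xi^\ell\psi^\ell=\prod_{i=0}^{\ell-1}(1+\omega^{-i}t)=1+t^\ell .$$

So $C$ is a central subalgebra with fraction field $\mathbb C(\xi^\ell,t^\ell)$. By (1) and the identity $t^{-1}=t^{-\ell}(\xi\psi-1)^{\ell-1}$, the $\ell^2$ elements $\xi^i\psi^j$ $(0\le i,j<\ell)$ span $\mathcal D$ over $C$. They form a basis, because $\mathcal D$ contains the $\ell^2$ independent elements $\xi^it^j$.

Let $H$ be a simple module of a closed fiber, and let $H_\lambda$ be the $\lambda$-eigenspace of $t$. By (1), both composites of

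$$\xi:H_\lambda\to H_{\omega\lambda},\qquad \psi:H_{\omega\lambda}\to H_\lambda$$

equal $1+\omega\lambda$. Take an eigenvalue $\lambda$, which is nonzero since $t$ is invertible. In the cycle $H_\lambda\to H_{\omega\lambda}\to\dots\to H_\lambda$ of length $\ell$, at most one arrow fails to be bijective. So all $\ell$ eigenspaces are nonzero, and $\dim H\ge\ell$.

The fiber has dimension $\ell^2$ and surjects onto $\operatorname{End}H$, so it is $M_\ell(\mathbb C)$. Now apply (A1). ∎

**Lemma 4.** *The quantum torus $\mathcal T$ has degree $\ell^{2r}$.*

*Proof.* Since $N=4r+m$, we must show that the radical of $\Lambda$ on $(\mathbb Z/\ell)^N$ has $\ell^m$ elements. Write $u=\sum_{i<j}u_{ij}f_{ij}$, and set $u_{ji}=u_{ij}$ and $u_{ii}=0$. Then

$$\Lambda(f_{ij},u)=\sum_{k=1}^n\bigl(\operatorname{sgn}(k-j)\,u_{ik}+\operatorname{sgn}(k-i)\,u_{jk}\bigr). \tag{5}$$

In particular $h=f_{12}+f_{34}+\dots+f_{n-1,n}$ lies in the radical.

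By compatibility and (2), $\Lambda(b_c,u)=2(u_c-u_{c^+})$. So a radical vector satisfies $u_c=u_{c^+}$ for all mutable $c$. After subtracting a unique multiple of $h$, it has the Toeplitz form $u_{ij}=\gamma_{|i-j|}$ with $\gamma_0=0$.

For any Toeplitz vector, the two signs in (5) may be interchanged. Indeed, they agree unless $i\le k\le j$, and the terms with $i\le k\le j$ sum to zero either way, by the substitution $k\mapsto i+j-k$. With $\sigma_k=\gamma_0+\dots+\gamma_k$, we get

$$\Lambda(f_{ij},u)=\phi_i+\phi_j,\qquad \phi_i=\sigma_{n-i}-\sigma_{i-1}.$$

Since $n\ge3$ and $2$ is invertible, these all vanish exactly when every $\phi_i$ does. This means that $(\sigma_0,\dots,\sigma_{n-1})$ is a palindrome. As $\sigma_0=0$, there are $\ell^{m-1}$ such sequences. With the $\ell$ multiples of $h$, this gives $\ell^m$ radical vectors. ∎

## 5. The Azumaya property and the indices

By Theorem 2, Lemma 3, (A1) and (A3), the algebra $\mathcal L$ is Azumaya with center

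$$Z(\mathcal L)=C^{\otimes r}\otimes Z(T). \tag{6}$$

The torus $\mathcal T$ is a central localization of $\mathcal L$, so $\mathcal L$ has degree $\ell^{2r}$ by Lemma 4. This proves Theorem 1(a). It also shows that $T$ has degree $\ell^r$.

By Theorem 2, the subscheme $V_J$ is defined by $\xi_a^\ell=\psi_a^\ell=0$ for $a\in J$. We have $\mathcal D/(\xi^\ell,\psi^\ell)\cong M_\ell(\mathbb C)$ by Lemma 3, so

$$\mathcal L|_{V_J}\;\cong\;M_{\ell^{|J|}}\bigl(\mathcal D^{\otimes(r-|J|)}\otimes T\bigr).$$

The algebra in parentheses is Azumaya of degree $\ell^{2r-|J|}$. It is a domain, being a subalgebra of $\mathcal T$. Hence $V_J$ is integral, and by (A2) the index at its generic point is $\ell^{2r-|J|}$.

Now $V_\varnothing=U$, and $V_{\mathcal I}=\operatorname{Spec}Z(T)\cong(\mathbb C^\times)^{m^2}$. So Theorem 1(b) and (c) follow once we show that $\Delta$ and $V_{\mathcal I}$ have the same points.

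## 6. The points outside all charts

### Points of $V_{\mathcal I}$ lie in no chart

The monomial $Y^{f_c}$ has the same degree as $x_c$, so by (3) every $Y^{b_c}$ has degree $0$. This condition makes the exchange relations homogeneous and is preserved by mutation (see [GL]). Thus every cluster variable is homogeneous.

Consider the involution $\iota(x_{ij})=(-1)^{i+j+1}x_{ij}$ of $A$. It multiplies each homogeneous element by a sign; call the element *even* or *odd* accordingly. The generator $x_c$ is odd exactly when its gap is even. By (F1), $Y_{ij}$ has the degree of a product of generators of gap $j-i$, and there are $i$ factors when this gap is even. So $Y_c$ is odd exactly when $c\in\mathcal I$.

Let $I\subset Z(\mathcal L)$ be the ideal of $V_{\mathcal I}$. By (6), $Z(\mathcal L)=Z(T)\oplus I$. The involution fixes $T$ pointwise and preserves $I$, so every odd central element lies in $I$.

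Every seed generates the skew field of fractions of $A$, so it contains an odd variable. That variable is mutable, because the frozen ones are even. Its $\ell$th power is odd and central, and therefore vanishes on $V_{\mathcal I}$.

### Every other point of $U$ lies in a chart

Fix $\mathfrak p\in U\setminus V_{\mathcal I}$. Using (F3), we work with the commutative seeds of $\ell$th powers. For $J\subseteq\mathcal I$, call a seed *$J$-good* if

- its variables at positions outside $J$ do not vanish at $\mathfrak p$, and
- its columns at the positions $a\in J$ are the initial columns $b_a$.

The initial seed is $\mathcal I$-good, and we need a $\varnothing$-good seed.

Mutation at $k$ does not change a column $a\ne k$ with $b_{ka}=0$. By (4), $b_{a'a}=0$ for all $a,a'\in\mathcal I$. This gives the following rule.

> $(\ast)$ Suppose a seed is $J$-good and $a\in J$. If the variable at $a$ or its mutation does not vanish at $\mathfrak p$, then the seed or its mutation at $a$ is $(J\setminus\{a\})$-good.

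Since $\mathfrak p\notin V_{\mathcal I}$, the rule applies to the initial seed. It therefore suffices to shrink $J$, given a $J$-good seed with $\varnothing\ne J\ne\mathcal I$.

In the basis $(f_c)$, the column at $(i,j)\in\mathcal I$ is supported on the block $\{i,i+1\}\times\{j,j+1\}$, with entries $\pm1$. These blocks are disjoint and form a connected staircase. So there are two neighboring blocks of which exactly one is indexed by an element $a$ of $J$.

If the two blocks are indexed by $(i,j)$ and $(i,j+2)$, put $k=(i,j+1)$. If they are indexed by $(i,j)$ and $(i+2,j)$, put $k=(i+1,j)$. Then $k\notin\mathcal I$ is mutable, $k$ lies in the first block, and $k^+$ lies in the second. By (2),

$$b_{ka}=\pm1,\qquad b_{ka'}=0\quad(a'\in J\setminus\{a\}). \tag{7}$$

Let $y,z$ be the variables of the given seed at $a,k$, and let $y',z'$ be their mutations. By $(\ast)$ we may assume that $y$ and $y'$ vanish at $\mathfrak p$. Negating the exchange matrix changes no exchange relation, so for the next computation we may take $b_{ka}=1$. By (4), (7) and skew-symmetry,

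$$yy'=zP+Q,\qquad zz'=R+yS,$$

where $P,Q,R,S$ are monomials in the variables outside $J$. None of these four vanishes at $\mathfrak p$. The second relation shows that $z'$ does not vanish there either.

Mutation at $k$ changes the ratio of the two exchange monomials at $a$ from $zP/Q$ to $PR/(Qz')$. Mutating next at $a$ therefore produces a variable $y''$ with $Gyy''=PR+Qz'$, where $G=\gcd(Q,R)$. Multiplying by $z$ gives

$$Gzyy''=zPR+Q(R+yS)=y\,(Ry'+QS).$$

Cancel $y$ in the domain $Z(A)$. Then $Gzy''=Ry'+QS$, which does not vanish at $\mathfrak p$, so neither does $y''$.

By (4) and (7), neither mutation changes the columns at $J\setminus\{a\}$. The new seed is thus $(J\setminus\{a\})$-good. This completes the proof of Theorem 1. ∎

The argument reaches a chart containing $\mathfrak p$ in at most $2r-1$ mutations.

## 7. The image of $\Delta$ in the space of skew-symmetric matrices

Tang and Zhang also show that $\Delta$ maps onto a torus in $\operatorname{Spec}Z_0$ by a finite étale map of degree $\ell^m$. This too follows from the splitting.

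Put $T_0=\mathbb C[Y^{\pm\ell g_c}:c\in\mathcal M]$. By §3 and (F3),

$$C^{\otimes r}\otimes T_0\;\subseteq\;Z_0[Y_c^{-\ell}:c\notin\mathcal I]\;\subseteq\;C^{\otimes r}\otimes Z(T).$$

The first two rings have the same fraction field, generated by the $Y_c^\ell$. The first is normal and the third is finite over it, so the first two are equal. The map from $\Delta$ to its image is therefore the isogeny $\operatorname{Spec}Z(T)\to\operatorname{Spec}T_0$. Its degree is $\ell^{m^2}/\ell^{2r}=\ell^m$.

This image is the fixed locus of $\iota$ in $\operatorname{Spec}(C^{\otimes r}\otimes T_0)$. So it is an open set of the skew-symmetric matrices whose $(i,j)$ entry vanishes whenever $i\equiv j\pmod 2$. Such a matrix amounts to an $m\times m$ matrix, which explains the dimension $m^2$.

## Appendix. The source of (F1)–(F3)

**The cited theorem.** Take a reduced word for an element $w$ of a simply laced Weyl group. Let $(\beta_c)$ be its sequence of roots, and let $c^\pm$ be the next and previous occurrences of the letter at $c$. Consider the dual canonical integral form of the associated quantum unipotent cell, specialized at $q^{1/2}=\nu$, with normalized dual PBW generators $x_c$.

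By [GY, §3 and Theorems 7.1, 7.3] and [NTY, Theorem A(2), §1.4 and §8], this algebra satisfies (F1)–(F3) with

$$\deg x_c=\beta_c,\qquad \Lambda(f_c,f_d)=(\beta_c,\beta_d)\quad(c<d),\qquad b_c=f_c+f_{c^+}-\sum_d f_d .$$

The last sum runs over the $d$ with $c<d<c^+$ whose letter is adjacent to that of $c$ in the Dynkin diagram. The sources write the exchange matrix in the basis $(e_d)$, and the sum telescopes to their formula. Conventions vary by $q\leftrightarrow q^{-1}$ and by the overall sign of the exchange matrix. The $Y_c$ are the normalized prime elements of the Ore presentation, which is the initial seed used in [TZ].

It remains to recognize $A$ as such a cell. This is known (see [KMT, Ka]), and we include the check for completeness.

**The word.** In type $D_n$, take the simple roots $\alpha_0=\epsilon_1+\epsilon_2$ and $\alpha_k=\epsilon_{k+1}-\epsilon_k$ for $1\le k<n$. Give the position $(i,j)$ the letter $j-i$, except that $(i,i+1)$ gets the letter $0$ when $i$ is odd. Read the letters in lexicographic order.

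By induction on $i$, the product of the first $i$ rows sends

$$\epsilon_1\mapsto(-1)^i\epsilon_{i+1},\qquad \epsilon_k\mapsto\epsilon_{k+i}\ \ (2\le k\le n-i),\qquad \epsilon_k\mapsto-\epsilon_{n+1-k}\ \ (k>n-i).$$

It follows that $\beta_{ij}=\epsilon_i+\epsilon_j$, so the word is reduced, and that $w\alpha_{n-k}=\alpha_k$ for $1\le k<n$. The successors, the form $\Lambda$ and the columns $b_c$ of this word are those of §2.

**The relations.** Up to the conventions above, the $x_c$ differ from Lusztig's root vectors $E_c$ by a common scalar and a character of the root lattice. Neither affects (R1)–(R4). Since these are straightening rules for the PBW basis, it suffices to verify them for the $E_c$ at generic $q$.

We use three standard facts about the Chevalley generators $E_k$ and Lusztig's automorphisms $\mathsf T_u$ ([J, Chapter 8], [DP, §9]):

- $\mathsf T_a(E_b)=E_aE_b-q^{-1}E_bE_a$ for adjacent letters $a,b$.
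- $\mathsf T_u(E_b)=E_k$ whenever $u\alpha_b=\alpha_k$.
- (Levendorskii–Soibelman) For $c<d$, the element $E_cE_d-q^{(\beta_c,\beta_d)}E_dE_c$ is a polynomial in the root vectors strictly between $c$ and $d$.

In (R1) and (R2), no monomial in the intermediate root vectors has the required degree. So these two relations hold.

For $1\le k<n$ and homogeneous $y$, put $\partial_ky=yE_k-q^{(\deg y,\alpha_k)}E_ky$. Then

$$\partial_k(yz)=y\,\partial_kz+q^{(\deg z,\alpha_k)}(\partial_ky)\,z.$$

Appending the letter $n-k$ to the word appends the root vector $E_k$. The same degree argument therefore gives $\partial_kE_c=0$ when $k\notin c$.

Suppose instead that $k\in c$ and $k+1\notin c$. Let $d$ be obtained from $c$ by replacing $k$ with $k+1$. Then $d$ immediately follows $c$ when the positions are read either by rows or by columns. The two readings differ only by interchanging nested pairs of positions, whose letters commute, so they give the same root vectors.

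In the relevant reading, let $u$ be the product of the letters before $c$, and let $a,b$ be the letters of $c,d$. These are adjacent, and $u\alpha_b=\beta_d-\beta_c=\alpha_k$. Hence

$$E_d=\mathsf T_u(E_aE_b-q^{-1}E_bE_a)=\partial_kE_c .$$

Now let $i<j<k<s$. If $j=i+1$, apply $\partial_i$ to $E_{ik}E_{is}=qE_{is}E_{ik}$. If $k=j+1$, apply $\partial_j$ to $E_{ij}E_{js}=qE_{js}E_{ij}$. The results are, respectively,

$$
\begin{aligned}
E_{ik}E_{js}+q^{-1}E_{jk}E_{is}&=qE_{is}E_{jk}+E_{js}E_{ik},\\
E_{ij}E_{ks}+q^{-1}E_{ik}E_{js}&=qE_{js}E_{ik}+E_{ks}E_{ij}.
\end{aligned}
$$

Applying $\partial_j$ to the first identity raises $j$ by one, as long as $j+1<k$. Applying $\partial_k$ to the second raises $k$ by one, as long as $k+1<s$. So both hold for all $i<j<k<s$. Given (R2), the first is (R3). Given (R3), the second is (R4).
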